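\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$\mathrm{(\alph*)}$,leftmargin=8mm}
\setlist[itemize]{label=-,leftmargin=6mm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bc}{\mathbf c}
\newcommand{\U}{\mathrm U}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sft}{\mathsf t}
\newcommand{\eps}{\varepsilon}
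\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\DCoh}{DCoh}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\title{Critical convolution algebras and integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Varagnolo and Vasserot which map (shifted) quantum loop groups to critical convolution algebras and realize Kirillov--Reshetikhin and prefundamental modules in critical K-theory and cohomology. The only geometric computation is one commutator in ordinary K-theory. The quadratic and Serre relations are forced by integrability, and the shifted case agrees with an unshifted one in any bounded range of dimensions.
\end{abstract}

\maketitle

\section{Introduction and notation}

\subsection{Introduction}
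Nakajima \cite{N} showed that the quantum loop group of a Dynkin quiver acts by convolution on the K-theory of graded quiver varieties. The modules obtained in this way are reducible in general. Varagnolo and Vasserot \cite{VV} discovered that simple modules appear when one adds a potential and passes to critical K-theory, and that a second choice of framing and potential produces shifted quantum loop groups. Our purpose is to give a short proof of their two main theorems.

Fix a Dynkin quiver with vertex set $I$, and a number $q\in\C^\times$ which is not a root of unity. Let $W$ be a finite dimensional $I\times\Z$-graded vector space, of dimension $w$. The varieties and potentials below are defined in \S\ref{sec:varieties}.

\begin{theorem}\label{thm:A}
There are unital algebra homomorphisms
\begin{enumerate}
\item $\U_q(L\g)\to K\big(\widetilde\fM^\bullet(W)^2,(\tilde f_1^\bullet)^{(2)}\big)_{\widetilde\cZ^\bullet(W)}$,
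\item $\U_q^{-w}(L\g)\to K\big(\widehat\fM^\bullet(W)^2,(\hat f_2^\bullet)^{(2)}\big)_{\widehat\cZ^\bullet(W)}$.
\end{enumerate}
The same holds in critical cohomology.
\end{theorem}

\begin{theorem}\label{thm:B}
In both parts one may use critical K-theory or critical cohomology, with or without support on the central fiber.
\begin{enumerate}
\item Let $w=\delta_{i,k-l+1}+\delta_{i,k-l+3}+\dots+\delta_{i,k+l-1}$, and let $\gamma$ be a regular nilpotent endomorphism of $W$ of degree $2$. The module attached to the Nakajima variety $\fM^\bullet(W)$ with the function $f_\gamma^\bullet$ is the Kirillov--Reshetikhin module $KR^l_{i,k}$.
\item For any $W$, the module attached to $(\widehat\fM^\bullet(W),\hat f_2^\bullet)$ is the simple module $L^-(w)$. For $\dim W=1$ these are the negative prefundamental modules.
\end{enumerate}
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{VV}, in the precise form of Theorems 3.9(c), 4.5, 4.11 and 4.13 there. The introduction of \cite{VV} writes $\widetilde\fM^\bullet(W)$ in Theorem \ref{thm:A}(b), but the statement proved there, and restated in \cite{VV2}, is the one above. Remark \ref{rem:tilde} compares the two varieties. The cohomological form of Theorem \ref{thm:A}(b) is stated in \cite[prop.~4.12]{VV} without proof. Here it needs no separate argument.

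In \cite{VV}, Theorem \ref{thm:A}(a) is derived from Nakajima's theorem by dimensional reduction. For part (b), the relations in each half of the algebra come from the computation of a K-theoretic Hall algebra in \cite{VV22}. The commutator comes from a reduction to rank one and from torus localization on Quot schemes. Theorem \ref{thm:B}(b) then uses deformed dimensional reduction, the irreducibility of some tensor products, and a limit formula for $q$-characters.

Later work goes further in several directions. The sequel \cite{VV2} treats non-symmetric types, again through Hall algebras, and Naoi \cite{Nao} adapts it to snake modules and minimal affinizations. Negu\c{t} \cite{Ne2} describes the $\ell$-weight spaces of all simple modules by critical K-theory, using shuffle algebras and the stable envelopes of \cite{COZZ1}. In \cite{COZZ2}, stable envelopes give actions of shifted Yangians and a criterion for irreducibility.

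Our proof uses none of these tools. We place both varieties of Theorem \ref{thm:A} in one family $X^l$, where $l$ is a tuple of positive integers or $l=\infty$. There are four steps.
\begin{itemize}
\item The commutator $[x^+,x^-]$ is computed in the ordinary convolution algebra, with no potential, by one residue (Proposition \ref{prop:comm}).
\item For finite $l$, the critical locus meets only finitely many components. The critical convolution algebra is then an integrable module over itself, and the representation theory of $\mathfrak{sl}_2$ forces the quadratic and Serre relations (Lemma \ref{lem:auto}).
\item For suitable finite $l$, simplicity can be read from the dimension vectors of the critical points (Lemma \ref{lem:extreme}).
\item In bounded dimension, $X^\infty$ is equal to $X^l$ for large $l$. Both the relations and simplicity pass to the shifted case through this equality (Lemma \ref{lem:trunc}).
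\end{itemize}
The potential enters only in that a component without critical points contributes nothing. This is why K-theory and cohomology can be treated together.

Several ingredients are borrowed. The map $\Upsilon$ of \S\ref{sec:CCA} and the link between critical points and submodules of an injective module are from \cite{VV}; the latter builds on \cite{L,HL}. The comparison of Hecke correspondences off the diagonal is Nakajima's \cite[\S10]{N}. Determining a commutator supported on the diagonal by its value on $1$ is a method of Negu\c{t} \cite{Ne1}. It is known that integrability implies the Serre relations \cite{N,GTL,CL}, and we apply the same argument to the quadratic relations. Potentials of the form $a\eps^lb$ go back to the higher spin varieties of Nekrasov and Shatashvili, see \cite{BZ}. Lemma \ref{lem:extreme}(a) is the right-negativity argument of \cite{FM}, as used in \cite{VV}. The passage to the limit is due to Hernandez and Jimbo \cite{HJ}, and \cite{VV} has a geometric version. What is new here is to make this limit an equality of varieties, and to use it to bring the integrability argument to the shifted algebra, whose modules are not integrable.

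Section 2 recalls critical convolution algebras. Theorem \ref{thm:A} is proved in Section 3 and Theorem \ref{thm:B} in Section 4. The appendix fixes the presentation of quantum loop groups and lists the facts we need on their modules. Nakajima's homomorphism is quoted only because it defines the action in Theorem \ref{thm:B}(a). We do not reprove the ungraded equivariant statements of \cite[\S3.2]{VV}, which are intermediate steps there, nor their toroidal analogue.

\subsection{Notation and conventions}
Varieties and coefficients are complex. We write $K(S)$ for the complexified Grothendieck group of coherent sheaves on $S$. Let $(c_{ij})$ be the Cartan matrix and $h$ the Coxeter number. We write $i\sim j$ if $c_{ij}=-1$, and the orientation gives signs $o_{ij}=-o_{ji}=\pm1$ for $i\sim j$. Put $I^\bullet=I\times\Z$. A vertex $(i,k)$ has color $i$ and degree $k$. For $v\in\N I^\bullet$ put $|v|=\sum v_{i,k}$, and define
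$$(\bc v)_{i,k}=v_{i,k+1}+v_{i,k-1}-\sum_{j\sim i}v_{j,k}.$$
The number $q$ is called $\zeta$ in \cite{VV}, and $[n]=(q^n-q^{-n})/(q-q^{-1})$.

\section{Critical convolution algebras}\label{sec:CCA}

\subsection{Definitions}
Let $X=\bigsqcup_vX(v)$ be a disjoint union of smooth quasi-projective varieties. Let $\pi:X\to X_0$ be a map to an increasing union of affine varieties, projective on each $X(v)$. Let $f=f_0\circ\pi$ be a function which vanishes on its critical locus, and $0\in X_0$ a zero of $f_0$. Put
$$\cZ=X\times_{X_0}X,\qquad \fL=\pi^{-1}(0),\qquad f^{(2)}(x,x')=f(x)-f(x').$$
An element of a convolution algebra is a matrix whose $(v,v')$-entry lives on $X(v)\times X(v')$, with finitely many non-zero entries in each row and column. Modules are direct sums $M=\bigoplus_vM_v$. The ordinary convolution algebra $K(\cZ)$ acts on $K(X)$. It contains the classes $\Delta_*\theta$ on the diagonal, for $\theta\in K(X(v))$, among them the idempotents $1_v$.

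\subsubsection{K-theory}
Let $g$ be a function on a smooth quasi-projective variety $Y$. A factorization of $g$ is a pair of coherent sheaves with maps $\cE_1\rightleftarrows\cE_0$ whose two composites are $g$. Let $\DCoh(Y,g)$ be their absolute derived category \cite{EP}. For a closed subset $S$, the factorizations with components supported on $S$ give a full triangulated subcategory \cite[\S3.1]{EP}. The complexified Grothendieck groups are $K(Y,g)$ and $K(Y,g)_S$. The formula
\begin{equation}\label{eq:conv}
\cE\star\cF=R(\pi_{13})_*L(\pi_{12}\times\pi_{23})^*(\cE\boxtimes\cF)
\end{equation}
defines the algebra $K(X^2,f^{(2)})_\cZ$ and its action on $K(X,f)$ and $K(X,f)_\fL$.

\subsubsection{Cohomology}
Let $\cC$ be the constant perverse sheaf on $X$, and put $\mathcal P=\phi_{f_0}\pi_*\cC=\pi_*\phi_f\cC$, where $\phi$ denotes vanishing cycles. The cohomological critical convolution algebra is $H^\bullet(X^2,f^{(2)})_\cZ=\Ext^\bullet(\mathcal P,\mathcal P)$. It acts on $H^\bullet(X,f)=H^\bullet(X_0,\mathcal P)$ and on $H^\bullet(X,f)_\fL=H^\bullet_{\{0\}}(X_0,\mathcal P)$.

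From now on $\cA$ is either of these two algebras, and a \emph{critical module} is any of these four modules.

\subsection{Comparison with the ordinary convolution algebra}

\begin{proposition}\label{prop:Ups}\leavevmode
\begin{enumerate}
\item There is a unital homomorphism $\Upsilon:K(\cZ)\to\cA$, defined entry by entry.
\item If $f$ has no critical point on $X(v)$, then $\Upsilon(1_v)=0$, and $M_v=0$ for each critical module $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with K-theory. A sheaf $\cF$ killed by $g$ gives the factorization $0\rightleftarrows\cF$. By d\'evissage this defines $\Upsilon:K(S)\to K(Y,g)_S$ for $S\subset g^{-1}(0)$. It commutes with $\boxtimes$, and it takes the diagonal to the unit.

Let $\varphi$ be a map of smooth varieties. To compute $L\varphi^*(0\rightleftarrows\cF)$, take a finite resolution by locally free factorizations, apply $\varphi^*$, and totalize. The bounded complex being totalized has cohomology objects $0\rightleftarrows L_n\varphi^*\cF$. By its canonical filtration, the class of the totalization is their alternating sum. So $\Upsilon$ commutes with $L\varphi^*$. The same argument with a \v Cech resolution applies to $R\varphi_*$ when $\varphi$ is proper on the support. Now \eqref{eq:conv} gives (a). Under the hypothesis of (b), the zero fiber of $f^{(2)}$ in $X(v)^2$ is smooth. By Orlov's theorem \cite{O}, the factorization category is the singularity category of this fiber, so it is zero. Thus $\Upsilon(1_v)=0$, and this element acts as the identity on $M_v$.

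In cohomology, $\Upsilon$ is the composite
$$K(\cZ)\to H_\bullet(\cZ)\cong\Ext^\bullet(\pi_*\cC,\pi_*\cC)\to\Ext^\bullet(\mathcal P,\mathcal P).$$
The first two maps are the algebra homomorphisms of \cite[thm.~5.11.11, 8.6.7]{CG}, and the last is given by the functor $\phi_{f_0}$. Part (b) holds because $\phi_f\cC$ is supported on the critical locus.
\end{proof}

\section{Quiver varieties and quantum loop groups}

\subsection{Graded quiver varieties with potentials}\label{sec:varieties}

\subsubsection{Triple quiver varieties}
Let $\Gamma$ be the quiver with vertex set $I^\bullet$ and arrows
$$\eps:(i,k)\to(i,k+2),\qquad \alpha_{ji}:(i,k)\to(j,k-1)\quad(j\sim i).$$
It has no loops. Choose a homogeneous basis of $W$, with degrees $(i_r,k_r)$ for $1\le r\le N$. Let $l$ be a tuple $(l_1,\dots,l_N)$ of positive integers, or the symbol $\infty$. A \emph{framed representation} is a representation $V$ of $\Gamma$ together with linear forms $a_r$ and, if $l$ is finite, vectors $b_r$:
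$$a_r\in(V_{i_r,k_r+1})^*,\qquad b_r\in V_{i_r,k_r+1-2l_r}.$$
It is \emph{stable} if no non-zero subrepresentation is killed by all the $a_r$. Let $X^l(v)$ be the smooth moduli space of stable framed representations of dimension $v$. Let $X_0$ be the union of the affine quotients, under extension by zero. Their coordinate rings are generated by the traces of cycles and the functions $a_r\xi b_{r'}$, where $\xi$ is a path \cite{LP}. Put
$$f^l=\sum_{i\sim j}o_{ij}\Tr(\eps\,\alpha_{ij}\alpha_{ji})+\sum_ra_r\eps^{l_r}b_r,$$
the last sum being absent if $l=\infty$. The pairs in Theorem \ref{thm:A} are
$$(\widetilde\fM^\bullet(W),\tilde f_1^\bullet)=(X^l,f^l)\ \text{ for }l=(1,\dots,1),\qquad(\widehat\fM^\bullet(W),\hat f_2^\bullet)=(X^\infty,f^\infty).$$

\subsubsection{Nakajima varieties}
For finite $l$, let $W^l$ be a graded space with an endomorphism $\gamma$ of degree $2$ having $N$ Jordan blocks. The $r$th block has color $i_r$ and lies in degrees $k_r-2l_r+2,\dots,k_r-2,k_r$. Put $w^l=\dim W^l$. The variety $\fM^\bullet(W^l)$ parametrizes the stable tuples of maps $\alpha$, $a:V\to W^l$, $a^*:W^l\to V$ of degree $-1$ which satisfy
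$$\mu=\sum_{i\sim j}o_{ij}\alpha_{ij}\alpha_{ji}+a^*a=0.$$
The map $\mu$ is a submersion on the stable locus. Put $f^\bullet_\gamma=\Tr(\gamma aa^*)$.

\subsubsection{Critical points}
Let $\C^\times$ act with weight $0$ on $\eps$ and weight $1$ on all other maps. Every cycle of $\Gamma$ contains an arrow $\alpha$, so in both models this action contracts $X_0$ to the origin $0$. The potential has weight $2$, so it vanishes on its critical locus.

Let $\Pi$ be the preprojective algebra. It is generated by idempotents $e_i$ and the $\alpha_{ij}$, with the relations $\sum_{j\sim i}o_{ij}\alpha_{ij}\alpha_{ji}=0$. It is finite dimensional, and its socle is spanned by the paths of length $h-2$, see \cite[\S4]{BBK}. For finite $l$ consider the finite dimensional $\Pi[\eps]$-module
$$J=\bigoplus_r\big(e_{i_r}\Pi[\eps]/(\eps^{l_r})\big)^*,$$
graded so that the socle of the $r$th summand lies at the vertex $(i_r,k_r+1)$.

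\begin{lemma}\label{lem:crit}
Let $l$ be finite, and let $(X,f)$ be $(X^l,f^l)$ or $(\fM^\bullet(W^l),f^\bullet_\gamma)$. If $f$ has a critical point on $X(v)$, then $J$ has a graded submodule of dimension $v$. In particular there are only finitely many such $v$.
\end{lemma}

\begin{proof}
The critical locus is closed and $\C^\times$-stable and $\pi$ is proper, so there is a critical point $V$ in $\fL$. At this point the $b_r$, or the image of $a^*$, generate a subrepresentation killed by $a$. Hence they are zero.

In the first model, the derivatives of $f$ in $\eps$, $\alpha$ and $b_r$ now say that $V$ is a $\Pi[\eps]$-module and that $a_r\eps^{l_r}=0$. In the second model, there is a Lagrange multiplier $\eps$ of degree $2$ with $df^\bullet_\gamma=d\Tr(\eps\mu)$. This gives $\eps\alpha=\alpha\eps$ and $a\eps=\gamma a$. Let $a_r$ be the coordinate of $a$ of highest degree in the $r$th block. Then $a_r\eps^{l_r}=0$ again, and the $a_r\eps^n$ with $n<l_r$ are all the coordinates of $a$.

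In both cases $m\mapsto(\xi\mapsto a_r(\xi m))_r$ is a homomorphism $V\to J$. It is injective by stability.
\end{proof}

\subsection{Hecke correspondences}\label{sec:Hecke}
In this subsection $X=X^l$, with $l$ finite or not, and the potential plays no role.

\subsubsection{Geometry}
For a vertex $p$, let $\mathsf a_p$ and $\mathsf b_p$ be the numbers of forms $a_r$ and of vectors $b_r$ at $p$. The structure maps at $p$ are maps of bundles $\In_p\to V_p\to\Out_p$, where
$$\In_p=\C^{\mathsf b_p}\oplus\bigoplus_{p'\to p}V_{p'},\qquad\Out_p=\C^{\mathsf a_p}\oplus\bigoplus_{p\to p'}V_{p'}.$$
The second map is injective by stability. Let $P_p$ be the variety of pairs $V\subset V'$ of stable framed representations, with the same vectors $b_r$, such that $\dim V'/V=\delta_p$. Let $\sfs,\sft:P_p\to X$ take the pair to $V$ and to $V'$. Since $V'$ degenerates to the extension of $V$ by zero, we have $\pi\sfs=\pi\sft$.

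\begin{lemma}\label{lem:Hecke}\leavevmode
\begin{enumerate}
\item The map $\sfs$ is the projective bundle of lines in $\Out_p/V_p$.
\item The map $\sft$ identifies $P_p$ with the transverse zero locus of the map $\In_p\to V'_p/V_p$ on the bundle of hyperplanes $V_p\subset V'_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Gamma$ has no loops, $V$ and $V'$ have the same spaces $\In_p$ and $\Out_p$. So $V'$ is determined by $V$ and the subspace $V_p\subset V'_p\subset\Out_p$. Any such subspace gives a stable $V'$. Indeed, a subrepresentation killed by the $a_r$ meets $V$ trivially, so it is concentrated at $p$ and maps to zero in $\Out_p$. This proves (a). For (b), a subrepresentation of a stable representation is stable. For a fixed hyperplane, the equations are independent linear conditions on $(\alpha,\eps,b)$.
\end{proof}

\subsubsection{Tautological classes}
On $X(v)$ we introduce $v_p$ variables at each vertex $p$, and we denote the set of these variables by $V$ as well. For a variable $y$ of degree $k$ put $\bar y=q^{-k}y$. A \emph{germ} is a holomorphic function near the point where all $\bar y=1$, symmetric in the variables at each vertex. We evaluate it in $K(X(v))$ by taking for the $\bar y$ at $p$ the K-theoretic Chern roots of $V_p$. This makes sense because the classes of rank zero form a nilpotent ideal. On $P_p$ we have $V'=V+z$, where $z$ is a variable at $p$ and $\bar z$ is the line bundle $V'/V$.

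For variables $y,z$ of colors $i,j$, and $c=c_{ij}$, put
\begin{equation}\label{eq:omega}
\omega(y,z)=\begin{cases}(z-q^2y)/(z-y)&\text{if }i=j,\\ o_{ij}(z-q^{-1}y)&\text{if }i\sim j,\\ 1&\text{otherwise,}\end{cases}
\qquad\text{so that}\quad\frac{\omega(y,z)}{\omega(z,y)}=\frac{z-q^cy}{q^cz-y}.
\end{equation}
For $z$ of color $i$ put
\begin{align*}
A_i(z)&=\prod_{i_r=i}(1-q^{k_r+1}/z),& A(z|V)&=A_i(z)\prod_{y\in V}\omega(z,y),\\
B_i(z)&=\prod_{i_r=i}q^{l_r}(1-q^{k_r+1-2l_r}/z),& B(z|V)&=B_i(z)\prod_{y\in V}\omega(y,z),
\end{align*}
with $B_i=1$ if $l=\infty$.

Let $y$ be at $p$ and $z$ at $p'$. As $q$ is not a root of unity, $\omega(y,z)$ is the product of an invertible germ $\omega^\circ(y,z)$ and of $(1-\bar y/\bar z)^n$, where $n=\#\{p\to p'\}-\delta_{pp'}$. Hence for $z$ at $p$ there are invertible germs $A^\circ$, $B^\circ$ such that
\begin{equation}\label{eq:AB}
A(z|V)=A^\circ(z|V)\,\frac{\prod_{\Out_p}(1-\bar z/\bar y)}{\prod_{V_p}(1-\bar z/\bar y)},\qquad
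B(z|V)=B^\circ(z|V)\,\frac{\prod_{\In_p}(1-\bar y/\bar z)}{\prod_{V_p}(1-\bar y/\bar z)}.
\end{equation}
Here $\bar y$ runs over the Chern roots of the indicated bundle. Adding a variable $y$ to $V$ multiplies $A^\circ$ by $\omega^\circ(z,y)$ and $B^\circ$ by $\omega^\circ(y,z)$.

\subsubsection{The generators}
In $K(\cZ)$ define
$$E_{p,n}=(\sfs,\sft)_*\big(z^n/A^\circ(z|V)\big),\qquad F_{p,n}=(\sft,\sfs)_*\big(z^nB^\circ(z|V)\big),$$
\begin{equation}\label{eq:gens}
x^+_{i,n}=\frac1{q^{-1}-q}\sum_kE_{(i,k),n},\qquad x^-_{i,n}=\sum_kF_{(i,k),n}.
\end{equation}
By Lemma \ref{lem:Hecke} these matrices have finite rows and columns. The element $x^\pm_{i,n}$ changes $|v|$ by $\mp1$. Let $\psi_i^+(z)$ and $\psi_i^-(z)$ be the images under $\Delta_*$ of the expansions at $\infty$ and at $0$ of
\begin{equation}\label{eq:psi}
\psi_i(z)=\frac{B(z|V)}{A(z|V)}=\frac{B_i(z)}{A_i(z)}\prod_j\ \prod_{y\text{ of color }j}\frac{z-q^{c_{ij}}y}{q^{c_{ij}}z-y}.
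\end{equation}
On $X(v)$ the leading coefficients are non-zero scalars. If $l$ is finite, both expansions start with $z^0$, and $\psi^\pm_{i,0}=q^{\pm\sum_k(w^l-\bc v)_{i,k}}$. If $l=\infty$, the series $\psi_i^+$ starts with $z^0$ and $\psi_i^-$ starts with $z^{w_i}$, where $w_i=\sum_kw_{i,k}$. Finally, for $r\in\Z$ put $\tau_{i,r}=\Delta_*\sum y^r$, the sum being over the variables of color $i$.

\begin{proposition}\label{prop:comm}
The relations \eqref{R1}, \eqref{R2}, \eqref{R3} of the appendix hold in $K(\cZ)$, and
\begin{equation}\label{eq:tau}
[\tau_{i,r},x^\pm_{j,n}]=\mp\delta_{ij}\,x^\pm_{j,n+r}.
\end{equation}
\end{proposition}

\begin{proof}
Relation \eqref{R1} is clear. Relations \eqref{R2} and \eqref{eq:tau} follow from the equality $V'=V+z$ on $P_p$. For \eqref{R3} we compute $[E_{p,m},F_{p',n}]$.

\emph{Off the diagonal.} Restrict to the pairs $(V_3,V_1)\in\cZ$ with $V_1\not\cong V_3$. The products $EF$ and $FE$ are given by the fiber products
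$$T^+=\{V_1\subset V_2\supset V_3\},\qquad T^-=\{V_1\supset V\subset V_3\},$$
with $\dim V_2/V_1=\dim V_3/V=\delta_{p'}$ and $\dim V_2/V_3=\dim V_1/V=\delta_p$. The second fiber product is transverse because $\sfs$ is smooth. So is the first: the map $V_2\to V_2/V_1\oplus V_2/V_3$ is onto, so the two sets of linear conditions of Lemma \ref{lem:Hecke}(b) are jointly independent.

The formulas $V=V_1\cap V_3$ and $V_2=(V_1\oplus V_3)/V$ give inverse isomorphisms between $T^+$ and $T^-$. Here $V_2$ is stable: a non-zero subrepresentation $S$ killed by the $a_r$ would meet $V_1$ and $V_3$ trivially, giving $V_1\cong V_2/S\cong V_3$. Write $V_1=V+z$ and $V_3=V+z'$. Then $EF$ and $FE$ are the pushforwards of
$$z^mz'^n\,\frac{B^\circ(z'|V+z)}{A^\circ(z|V+z')}\qquad\text{and}\qquad z^mz'^n\,\frac{B^\circ(z'|V)}{A^\circ(z|V)}.$$
These are equal, since the two factors $\omega^\circ(z,z')$ cancel.

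If $p\ne p'$, then $V_1$ and $V_3$ have different dimensions, so the commutator is zero. If $p=p'$, the localization sequence shows that it is of the form $\Delta_*\theta$. Then $\theta$ is the value of the commutator on $1\in K(X(v))$.

\emph{On the diagonal.} Let $p=(i,k)$. Write $\oint_k$ for the integral against $dz/(2\pi\sqrt{-1}\,z)$ on a small circle about $q^k$, all $\bar y$ being much closer to $1$. For a bundle with Chern roots $c$, the pushforward of a function $\varphi$ of the tautological line $\bar z$ is
$$-\oint_k\frac{\varphi(\bar z)}{\prod_c(1-\bar z/c)}\quad\text{for sublines},\qquad\sum_c\frac{\varphi(c)}{\prod_{c'\ne c}(1-c'/c)}\quad\text{for quotient lines}.$$
The zero locus in Lemma \ref{lem:Hecke}(b) has the Koszul class $\prod_{\In_p}(1-\bar y/\bar z)$. So \eqref{eq:AB} gives, for any germ $\varphi$,
$$(E_{p,m}\varphi)(V)=-\oint_k\frac{z^m\varphi(V+z)}{A(z|V)},\qquad(F_{p,n}\varphi)(V)=\sum_{y\in V_p}y^nB(y|V-y)\,\varphi(V-y).$$
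Therefore
\begin{align*}
E_{p,m}F_{p,n}1&=-\oint_k\frac{z^m}{A(z|V)}\Big(z^nB(z|V)+\sum_{y\in V_p}y^nB(y|V-y)\,\omega(z,y)\Big),\\
F_{p,n}E_{p,m}1&=-\oint_k\sum_{y\in V_p}\frac{z^m\,y^nB(y|V-y)}{A(z|V-y)}.
\end{align*}
Since $A(z|V)=A(z|V-y)\,\omega(z,y)$, the difference is $\theta=-\oint_kz^{m+n}\psi_i(z)$. The circles $\oint_k$ enclose all poles of $\psi_i$ in $\C^\times$. By the residue theorem, the sum over $k$ of $\oint_kz^{m+n}\psi_i(z)$ is $\psi^+_{i,m+n}-\psi^-_{i,m+n}$. This is \eqref{R3}.
\end{proof}

\subsection{The homomorphisms}

\subsubsection{Integrability}

\begin{lemma}\label{lem:auto}
Let $x^\pm_{i,n}$, $\psi^\pm_{i,\pm m}$ $(m\ge0)$ and $\tau_{i,r}$ be operators on a vector space $M$ which satisfy \eqref{R1}, \eqref{R2}, \eqref{R3}, \eqref{eq:tau} and $\psi^+_{i,0}\psi^-_{i,0}=1$. Assume that each $\psi^+_{i,0}$ is diagonalizable, with finitely many eigenvalues, all in $q^\Z$. Then \eqref{R4} and \eqref{R5} hold.
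\end{lemma}

\begin{proof}
By the involution \eqref{eq:inv}, extended by $\tau_{i,r}\mapsto-\tau_{i,-r}$, it is enough to treat the sign $+$. Fix $i$ and $n$. The operators $e=x^+_{i,n}$, $e^*=x^-_{i,-n}$ and $\psi^+_{i,0}$ define an action of $\U_q(\mathfrak{sl}_2)$ with finitely many weights. So $M$ is a sum of finite dimensional simple modules. We claim:
\begin{center}
\emph{an operator $\theta$ of positive weight which commutes with $e^*$ is zero.}
\end{center}
Indeed, let $m$ be a highest weight vector of weight $d$. Then $(e^*)^{d+1}\theta m=0$. As $(e^*)^{d+1}$ is injective in weights $>d$, we get $\theta m=0$. The vectors $(e^*)^km$ span $M$, so $\theta=0$.

For \eqref{R4} take $n=0$, and put $c=c_{ij}$ and $\Phi=\psi_i^+-\psi_i^-$. The difference $\theta$ of the two sides has weight $2+c>0$. By \eqref{R3}, the series $(q-q^{-1})[\theta,e^*]$ is equal to
\begin{multline*}
(u-q^cz)\Phi(u)x_j^+(z)-(q^cu-z)x_j^+(z)\Phi(u)\\
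+\delta_{ij}\big((u-q^2z)x_i^+(u)\Phi(z)-(q^2u-z)\Phi(z)x_i^+(u)\big).
\end{multline*}
Each line vanishes by \eqref{R2}. So $\theta=0$.

For \eqref{R5} let $j\ne i$ and $y=x^+_{j,m}$, which commutes with $e^*$. If $c_{ij}=0$, then $[e,y]$ has weight $2$ and commutes with $e^*$, so it is zero. If $i\sim j$, then $\theta=e^2y-[2]eye+ye^2$ has weight $3$. On a vector of weight $d$ we have
$$[\theta,e^*]=\big([d+1]+[d-1]-[2][d]\big)ey+\big([d+2]+[d]-[2][d+1]\big)ye=0.$$
So $\theta=0$. The commutator of this identity with $\tau_{i,r}$ is the Serre relation for the modes $(n,n+r,m)$, and these are arbitrary.
\end{proof}

\subsubsection{Truncation}

\begin{lemma}\label{lem:trunc}
Fix $n$. If all $l_r$ are large enough, the following holds over the components with $|v|\le n$.
\begin{enumerate}
\item The triples $(X^l,\pi,f^l)$ and $(X^\infty,\pi,f^\infty)$ are equal. Hence so are the corresponding entries of $\cA$ and summands of the critical modules.
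\item Marking the generators by $l$ and $\infty$, there are polynomials $C_i$ such that
$$x_i^{+,l}(z)=x_i^{+,\infty}(z),\qquad x_i^{-,l}(z)=B_i(z)\,x_i^{-,\infty}(z),\qquad x_i^{-,\infty}(z)=C_i(z)\,x_i^{-,l}(z).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be stable of dimension at most $n$. Every vertex of its support is joined to some $(i_r,k_r+1)$ by a path of length $<n$. So the support lies in a finite set $S$ independent of $l$. If the $l_r$ are large, the vertices $(i_r,k_r+1-2l_r)$ are outside $S$, and the $b_r$ live in zero vector spaces. This proves (a).

Only the $P_p$ with $p=(i,k)\in S$ occur, and for these $B_i(q^k)\ne0$. Passing from $\infty$ to $l$ thus leaves $A^\circ$ unchanged and multiplies $B^\circ$ by the invertible germ $B_i(z)$. The class $z-q^k$ is nilpotent on $P_p$. Take for $C_i$ an inverse of $B_i$ modulo a high power of $\prod_{(i,k)\in S}(z-q^k)$.
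\end{proof}

\begin{theorem}\label{thm:hom}
Let $\cA$ be a critical convolution algebra of $(X^l,f^l)$. The images under $\Upsilon$ of \eqref{eq:gens} and \eqref{eq:psi} define a homomorphism $\U_q(L\g)\to\cA$ if $l$ is finite, and $\U_q^{-w}(L\g)\to\cA$ if $l=\infty$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:Ups} and \ref{prop:comm}, only \eqref{R4} and \eqref{R5} remain. Let $l$ be finite. By Lemma \ref{lem:crit} and Proposition \ref{prop:Ups}(b), almost all $\Upsilon(1_v)$ vanish. So $\cA=\bigoplus_v\Upsilon(1_v)\cA$ is a finite sum, and Lemma \ref{lem:auto} applies to the left action of $\cA$ on itself.

Let $l=\infty$, and consider the $(v,v')$-entry of one of these relations. Its factors all move $|v|$ in the same direction, so only the components of total dimension at most $n=\max(|v|,|v'|)$ occur. Choose a finite $l$ as in Lemma \ref{lem:trunc}. For the sign $+$, the entry is the same as for $l$. For the sign $-$, all terms of the relation are products of the same series in different orders. So the relation is the one for $l$ multiplied by a product of polynomials $C_i$. In both cases it holds.
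\end{proof}

Taking $l=(1,\dots,1)$ and $l=\infty$ proves Theorem \ref{thm:A}.

\begin{remark}
In \cite{VV} the algebras are defined by specializing integral forms. This makes no difference. The entries of our generators are rational in $q$, with poles only at $0$ and at roots of unity. So the relations hold over $\C(q)$, and the resulting map on the integral form can be specialized.
\end{remark}

\section{Simple modules}

\subsection{Finite dimensional modules}
Let $l$ be finite. We first show that an extreme $\ell$-weight can only come from an extreme submodule of $J$.

\begin{lemma}\label{lem:extreme}
Let $V\subset J$ be a graded submodule of dimension $v$.
\begin{enumerate}
\item If the $k_r$ differ pairwise by at most $1$ and $w^l-\bc v\ge0$, then $V=0$.
\item If the $k_r-2l_r$ differ pairwise by at most $1$ and $w^l-\bc v\le0$, then $V=J$.
\end{enumerate}
\end{lemma}

\begin{proof}
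(a) If $V\ne0$, let $m$ be its highest degree, with $v_{i,m}\ne0$. As $V$ meets the socle of $J$, we have $m\ge\min k_r+1\ge\max k_r$. So $w^l_{i,m+1}=0$, and $(w^l-\bc v)_{i,m+1}=-v_{i,m}<0$.

(b) Over $\Pi$, the $r$th summand of $J$ is a sum of indecomposable injectives with socles in degrees $k_r-2l_r+3,\dots,k_r+1$. Each is generated $h-2$ degrees above its socle, and $\eps$ maps each one onto the next. Put $c=\min(k_r-2l_r)+h+1$. Then $J$ is generated over $\Pi$ in degrees $\ge c$, and over $\Pi[\eps]$ in degrees $c$ and $c+1$.

Put $d=\dim J$ and assume $V\ne J$. Let $m$ be the lowest degree of $J/V$, with $d_{i,m}>v_{i,m}$. Then $m\le c+1$. The preprojective relation gives a complex
$$J_{i,m}\to\bigoplus_{j\sim i}J_{j,m-1}\to J_{i,m-2}.$$
The kernel of the first map is the $\Pi$-socle at $(i,m)$, of dimension $w^l_{i,m-1}$. The second map is onto because $m-2<c$. Counting dimensions gives $(w^l-\bc d)_{i,m-1}\ge0$. Since $v$ and $d$ agree in degrees $<m$, we get
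\[(w^l-\bc v)_{i,m-1}=(w^l-\bc d)_{i,m-1}+d_{i,m}-v_{i,m}>0.\qedhere\]
\end{proof}

Let $M$ be a critical module of $(X^l,f^l)$ or of $(\fM^\bullet(W^l),f^\bullet_\gamma)$. In the first case $\U_q(L\g)$ acts by Theorem \ref{thm:hom}. In the second it acts, as in \cite{VV}, through $\Upsilon$ and Nakajima's homomorphism $\U_q(L\g)\to K(\cZ)$ of \cite[\S13.2, \S13.4]{N}. In both cases $\psi_i^\pm(z)$ is a class on the diagonal whose rank on $X(v)$ is the expansion of the $i$th component of $Y^{w^l-\bc v}$. For $X^l$ one sees this by setting $\bar y=1$ in \eqref{eq:psi}.

The map $v\mapsto w^l-\bc v$ is injective and the classes of rank zero form a nilpotent ideal. So $M_v$ is the $\ell$-weight space for $Y^{w^l-\bc v}$. Every subquotient $M'$ of $M$ is the sum of its parts $M'_v$, and each non-zero $M'_v$ contains a common eigenvector of the $\psi^\pm_{i,n}$. The weight of $M_v$ determines $|v|$. Finally $M_0=\C$, because $X(0)$ is a point.

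\begin{theorem}\label{thm:fd}
Assume that the $k_r$, or the $k_r-2l_r$, differ pairwise by at most $1$. Then $M\cong L(Y^{w^l})$.
\end{theorem}

\begin{proof}
It suffices to show that $M'_0\ne0$ for every non-zero subquotient $M'$, since then $M$ is simple. Choose $v$ with $M'_v\ne0$ and $|v|$ minimal. An eigenvector in $M'_v$ is killed by all $x^+_{i,n}$, so $L=L(Y^{w^l-\bc v})$ is a subquotient of $M'$. By Lemma \ref{lem:crit} and Proposition \ref{prop:Ups}(b), every $v'$ with $M_{v'}\ne0$ is the dimension of a submodule of $J$. So $L$ has finitely many weights, and it is finite dimensional by \S\ref{sec:facts}(a).

Under the first assumption we use that $w^l-\bc v\ge0$, by \S\ref{sec:facts}(b). Lemma \ref{lem:extreme}(a) gives $v=0$.

Under the second assumption we use the lowest $\ell$-weight of $L$. By \S\ref{sec:facts}(c) it is $Y^{w^l-\bc v'}$ with $w^l-\bc v'\le0$. Lemma \ref{lem:extreme}(b) gives $v'=\dim J$. So the lowest weight of $L$ does not depend on $M'$. Neither then does its highest weight, nor $|v|$. For $M'=M$ we have $v=0$, hence $v=0$ always.
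\end{proof}

The case $N=1$ is Theorem \ref{thm:B}(a). The general case gives the simple modules of \cite[prop.~4.6]{VV}.

\subsection{The shifted case}

\begin{proof}[Proof of Theorem \ref{thm:B}(b)]
Let $M$ be a critical module of $(X^\infty,f^\infty)$, and put $M(n)=\bigoplus_{|v|=n}M_v$. The eigenvalues of the $\psi^+_{i,0}$ determine $n$, so submodules are graded. The line $M(0)$ has $\ell$-weight $(1/A_i)_i$, which is the highest $\ell$-weight of $L^-(w)$. It remains to prove two statements for each $n\ge1$:
\begin{itemize}
\item $M(n)$ is spanned by the subspaces $x^-_{i,m}M(n-1)$;
\item no non-zero vector of $M(n)$ is killed by all the $x^+_{i,m}$.
\end{itemize}
Indeed, they show that $M(0)$ generates $M$ and lies in every non-zero submodule.

Choose $l$ large, as in Lemma \ref{lem:trunc}, and such that the $k_r-2l_r$ differ pairwise by at most $1$. By Theorem \ref{thm:fd} the corresponding critical module of $(X^l,f^l)$ is a simple highest $\ell$-weight module, so both statements hold for it. By Lemma \ref{lem:trunc}, in degrees $\le n$ it has the same underlying space as $M$, the same operators $x^+_{i,m}$, and the same span of operators $x^-_{i,m}$. So both statements hold for $M$.
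\end{proof}

\begin{remark}\label{rem:tilde}
The function $\tilde f_2^\bullet$ of \cite{VV} is the pull-back of $\hat f_2^\bullet$ along the vector bundle $\rho:\widetilde\fM^\bullet(W)\to\widehat\fM^\bullet(W)$ which forgets the $b_r$. Let $\iota$ be the zero section. It identifies the two central fibers.
\begin{enumerate}
\item The critical modules of $\tilde f_2^\bullet$ and $\hat f_2^\bullet$ are identified by $\rho^*$ without support, and by $\iota_*$ with support. So Theorem \ref{thm:B}(b) holds for $(\widetilde\fM^\bullet(W),\tilde f_2^\bullet)$ too, with the transported action, as stated in \cite{VV}. In cohomology this follows from smooth base change. In K-theory the two maps have left inverses $\iota^*$ and $\rho_*$. They are onto because they are onto in ordinary K-theory and $\Upsilon$ is onto: a factorization with differential $d:\cE_1\to\cE_0$ has class $\Upsilon([\Coker d]-[\Ker d])$.
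\item Theorem \ref{thm:A}(b) is false with $\widetilde\fM^\bullet(W)$ and $\widetilde\cZ^\bullet(W)$ in place of the hatted varieties. Take type $A_1$ and $\dim W=1$, so that the potential is zero. The components with $|v|=0,1$ are points, and the others are lines mapping isomorphically to $X_0$. A point has class zero in $K(\mathbb A^1)$, so the two points span a two dimensional submodule of $K(\widetilde\fM^\bullet(W))$. But $\U_q^{-w}(L\g)$ has no non-zero finite dimensional module. Indeed $(q-q^{-1})[x_0^+,x_0^-]=\psi_0^+$. So if $m$ is an eigenvector of $\psi_0^+$ killed by $x_0^+$, then $x_0^+(x_0^-)^nm$ is a non-zero multiple of $(x_0^-)^{n-1}m$ for all $n\ge1$.
\end{enumerate}
\end{remark}

\appendix
\section{Shifted quantum loop groups and their modules}

\subsection{Presentation}
We follow \cite{FT}. Put $w_i=\sum_kw_{i,k}$. The algebra $\U_q^{-w}(L\g)$ is generated by the coefficients of
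$$x_i^\pm(z)=\sum_{n\in\Z}x^\pm_{i,n}z^{-n},\qquad\psi_i^+(z)=\sum_{n\ge0}\psi^+_{i,n}z^{-n},\qquad\psi_i^-(z)=\sum_{n\le-w_i}\psi^-_{i,n}z^{-n},$$
and by inverses of $\psi^+_{i,0}$ and $\psi^-_{i,-w_i}$. The other $\psi^\pm_{i,n}$ are zero. With $c=c_{ij}$ and $\epsilon,\epsilon'\in\{+,-\}$, the relations are
\begin{gather}
[\psi_i^\epsilon(u),\psi_j^{\epsilon'}(z)]=0,\label{R1}\\
(u-q^{\pm c}z)\,\psi_i^\epsilon(u)x_j^\pm(z)=(q^{\pm c}u-z)\,x_j^\pm(z)\psi_i^\epsilon(u),\label{R2}\\
(q-q^{-1})[x^+_{i,m},x^-_{j,n}]=\delta_{ij}(\psi^+_{i,m+n}-\psi^-_{i,m+n}),\label{R3}\\
(u-q^{\pm c}z)\,x_i^\pm(u)x_j^\pm(z)=(q^{\pm c}u-z)\,x_j^\pm(z)x_i^\pm(u),\label{R4}
\end{gather}
and, with $x=x^+$ or $x=x^-$, the Serre relations
\begin{equation}\label{R5}
\begin{gathered}
[x_i(u),x_j(z)]=0\quad\text{if }c_{ij}=0,\\
\operatorname{Sym}_{u,u'}\big(x_i(u)x_i(u')x_j(z)-[2]\,x_i(u)x_j(z)x_i(u')+x_j(z)x_i(u)x_i(u')\big)=0\quad\text{if }i\sim j.
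\end{gathered}
\end{equation}
The algebra $\U_q(L\g)$ is the quotient of $\U_q^0(L\g)$ by the relations $\psi^+_{i,0}\psi^-_{i,0}=1$. Each of its families of relations is preserved by the involution
\begin{equation}\label{eq:inv}
x_i^\pm(z)\mapsto x_i^\mp(1/z),\qquad\psi_i^\pm(z)\mapsto\psi_i^\mp(1/z).
\end{equation}

\subsection{Simple modules}\label{sec:facts}
For a tuple $\Psi=(\Psi_i)$ of rational functions, $L(\Psi)$ denotes the simple module generated by a vector which is killed by the $x^+_{i,n}$ and on which $\psi_i^\pm(z)$ acts by the expansions of $\Psi_i$. The $\U_q^{-w}(L\g)$-module $L^-(w)$ is $L(\Psi)$ for $\Psi_i=\prod_k(1-q^{k+1}/z)^{-w_{i,k}}$. The normalization with $q^k$ in place of $q^{k+1}$ differs by the automorphism $z\mapsto qz$.

Let $Y_{i,k}$ be the tuple with $i$th component $q(z-q^{k-1})/(z-q^{k+1})$ and other components $1$. For $u\in\Z I^\bullet$ put $Y^u=\prod Y_{i,k}^{u_{i,k}}$. Then $KR^l_{i,k}=L(Y_{i,k-l+1}Y_{i,k-l+3}\cdots Y_{i,k+l-1})$. We use three facts about $\U_q(L\g)$.
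\begin{enumerate}
\item The weight spaces of $L(Y^u)$ are finite dimensional \cite[\S3]{MY}.
\item The module $L(Y^u)$ is finite dimensional if and only if $u\ge0$ \cite{CP}.
\item If a finite dimensional simple module has lowest $\ell$-weight $Y^u$, then $u\le0$. This follows from (b), because \eqref{eq:inv} exchanges lowest and highest vectors and takes $Y_{i,k}$ to $Y_{i,-k}^{-1}$.
\end{enumerate}

\end{document}
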